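\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[margin=29mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=0.9cm}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\mb}{\mathbb}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\cu}{C}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the nilspace regularity theorem]{A short proof of the regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}
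\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 43A85, 37A44}

\begin{abstract}
We give a short proof of the regularity and inverse theorems of Candela and Szegedy for uniformity norms on inverse limits of coset nilspaces. The structure theorem for cubic couplings, on which the original proof rests, is not used. Instead we show that the minimal projections in a natural algebra of integral operators have rank one, by comparing two edges of a cube at a common vertex. These projections yield higher-order characters, from which the required nilspace is built one step at a time. We also correct a constant in the original statement of the regularity theorem.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Inverse theorems for the Gowers norms \cite{Gowers} describe the functions for which these norms are large. They were established for vector spaces over finite fields by Bergelson, Tao and Ziegler \cite{BTZ,TZ}, and for intervals of integers by Green, Tao and Ziegler \cite{GTZ}. Szegedy \cite{SzHFA} treated all compact abelian groups, using the nilspaces that he had introduced with Antol\'in Camarena \cite{CamSzeg}. Candela and Szegedy \cite{CS} then proved a regularity theorem and an inverse theorem for a class of domains which contains all nilmanifolds as well. Their result is the starting point of the recent proof of the Jamneshan--Tao conjecture \cite{CGSSJT}. Quantitative proofs are known for particular families of groups (see for example \cite{Manners,Mil,Peluse}), but in the generality of \cite{CS} we know of no proof other than the original one.

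That proof passes to an ultraproduct, verifies the axioms of a cubic coupling there, and extracts a separable factor. It then applies the structure theorem for cubic couplings, which is the main result of the memoir \cite{CScouplings}, and returns from the ultraproduct by a stability theorem. The purpose of this paper is to give a direct proof. Beyond elementary facts on cubes and Haar measures, we take two results from nilspace theory: the description of a compact nilspace as an iterated abelian bundle, and the inverse limit theorem (Theorems \ref{thm:bundle} and \ref{thm:invlim} below). Both are also used in \cite{CS}, and neither concerns uniformity norms. No result of \cite{CS} or \cite{CScouplings} is assumed.

We begin with the terminology of \cite{CS}. Compact spaces are metrizable, and Lie groups are second countable. A compact nilspace of finite step is \textsc{cfr} (compact of finite rank) if its structure groups are Lie groups. In an inverse limit of nilspaces, the maps are fibrations, as in \cite[\S 2.7]{Notes2}.

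\begin{defn}
Let $G$ be a nilpotent Lie group with a filtration $G=G_0=G_1\geq G_2\geq\cdots$ of finite degree by closed subgroups. Let $\Gamma\leq G$ be discrete, with $\Gamma\cap G_j$ cocompact in $G_j$ for all $j$. The space $G/\Gamma$, whose $n$-cubes are the images of the elements of the Host--Kra cube group $\cu^n(G_\bullet)$, is a \emph{\textsc{cfr} coset nilspace}.
\end{defn}

\noindent Every compact abelian group is an inverse limit of such nilspaces. A \emph{random $n$-cube} on a compact nilspace $X$ is a cube distributed according to the Haar measure on $\cu^n(X)$. Write $\db{n}=\{0,1\}^n$, and let $\mc{C}$ denote complex conjugation. The \emph{uniformity seminorms} of a bounded function $f$ on $X$ are given by
\[
\|f\|_{U^d}^{2^d}=\mb{E}\prod_{v\in\db{d}}\mc{C}^{|v|}f(c(v)),\qquad c\textrm{ a random $d$-cube},\quad d\geq 1 .
\]

Fix an enumeration of the countably many isomorphism classes of \textsc{cfr} nilspaces. On each such nilspace $Y$ fix a compatible metric (in \cite{CS} it is Riemannian), and for each $n$ fix a metric for weak convergence of probability measures on $\cu^n(Y)$.

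\begin{defn}
A \emph{nilspace polynomial of degree $k$} on $X$ is a function $F\circ\phi$, where $\phi$ is a continuous morphism from $X$ to a $k$-step \textsc{cfr} nilspace $Y$, and $F:Y\to\mb{C}$ is continuous. It has \emph{complexity at most $m$} if $F$ is $m$-Lipschitz and $Y$ has index at most $m$ in the enumeration. It is \emph{$b$-balanced} if, for all $n\leq 1/b$ and a random $n$-cube $c$ on $X$, the law of $\phi\circ c$ is within distance $b$ of the Haar measure on $\cu^n(Y)$.
\end{defn}

\noindent The following is the main theorem of Candela and Szegedy \cite[Theorem 1.5]{CS}, with one constant corrected (see Remark \ref{rem:const}).

\begin{theorem}[Regularity]\label{thm:reg}
For every $k\geq 1$, every function $\mc{D}:\mb{R}_{>0}\times\mb{N}\to\mb{R}_{>0}$ and every $\epsilon>0$ there is $N$ with the following property. Let $X$ be a compact nilspace that is an inverse limit of \textsc{cfr} coset nilspaces, and let $f:X\to\mb{C}$ be Borel with $|f|\leq 1$. Then for some $m\leq N$ we can write $f=f_s+f_e+f_r$, where
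\begin{enumerate}
\item $f_s$ is a $\mc{D}(\epsilon,m)$-balanced nilspace polynomial of degree $k$ and complexity at most $m$, and $|f_s|\leq 1$;
\item $\|f_e\|_{L^1}\leq\epsilon$;
\item each of $\|f_r\|_{U^{k+1}}$, $|\langle f_r,f_s\rangle|$, $|\langle f_r,f_e\rangle|$ is at most $\mc{D}(\epsilon,m)$, and $|f_r|\leq\diam f(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:const}
Our bound on $f_r$ gives $|f_r|\leq 2$ in general, and $|f_r|\leq 1$ when $f$ takes values in $[0,1]$. In \cite{CS} the bound $|f_r|\leq 1$ is stated for all $f$. This is a slip: the proof there takes $f_r$ to be $f$ minus a conditional expectation of $f$, which gives the bound $2$. We show in Appendix \ref{app:const} that the theorem is false with any constant smaller than $2$. The inverse theorem is not affected.
\end{remark}

\noindent From Theorem \ref{thm:reg} we deduce the inverse theorem \cite[Theorem 1.6]{CS}, in its balanced form \cite[Theorem 5.2]{CS}.

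\begin{theorem}[Inverse theorem]\label{thm:inv}
For every $k\geq 1$, $\delta\in(0,1]$ and $b:\mb{N}\to\mb{R}_{>0}$ there is $M$ with the following property. If $X$ and $f$ are as in Theorem \ref{thm:reg} and $\|f\|_{U^{k+1}}\geq\delta$, then for some $m\leq M$ there is a $b(m)$-balanced nilspace polynomial $h$ of degree $k$ and complexity at most $m$, with $|h|\leq 1$ and $\langle f,h\rangle\geq\delta^{2^{k+1}}/2$.
\end{theorem}

\noindent The further results of \cite{CS} on toral nilspaces and on cyclic groups of prime order are not reproved here.

Let us describe how the proof relates to earlier work. The passage to an ultraproduct and the final deduction follow \cite{SzHFA,CS}. The $\sigma$-algebras $\mc{Z}_k$ that we use are defined as by Host and Kra \cite{HK}, and our use of the group action in Lemma \ref{lem:avg} is close to \cite[\S 3]{CS}. The idea of obtaining higher-order characters from spectral projections in an algebra of kernels is due to Szegedy \cite{SzI}, for ultraproducts of abelian groups; see also \cite{CGSSspec}. In \cite{SzI}, as in \cite[\S 6]{HK}, one first constructs an extension by a compact group and then shows that this group is abelian. Our main simplification, Lemma \ref{lem:rankone}, replaces both steps by a few lines of linear algebra. It can be viewed as a linear form of the commutator argument of Host and Kra, or as an instance of what physicists call monogamy of entanglement.

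The space built in Section \ref{sec:ext} is the one that Gutman and Lian \cite{GL} associate with a nilcycle, following \cite{CamSzeg}. What we add is a short verification of its properties by weak convergence of measures. Lemma \ref{lem:small} is a version of \cite[Proposition 4.4]{CS}, and its proof merges the argument given there with an averaging argument from \cite{CamSzeg}.

The paper is organized as follows. Section \ref{sec:up} sets up the ultraproduct and states a structure theorem for it. Section \ref{sec:char} produces the characters, Section \ref{sec:ext} turns cocycles into nilspaces, and Section \ref{sec:struct} combines these to prove the structure theorem. Section \ref{sec:stab} shows how to return to the original nilspaces, and Section \ref{sec:main} completes the proofs. Some standard facts on Haar measures are checked in Appendix \ref{app:haar}.

\section{Cubes in ultraproducts, and an outline of the proof}\label{sec:up}

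\subsection{Background on nilspaces}
We refer to \cite{Notes1} for the nilspace axioms. A \emph{morphism} $\theta:\db{m}\to\db{n}$ is a map each of whose coordinates has the form $0$, $1$, $v_j$ or $1-v_j$. For an abelian group $A$ and $u:\db{n}\to A$, put $\sigma(u)=\sum_v(-1)^{|v|}u(v)$. The cubes of the nilspace $\mc{D}_k(A)$ are the maps $u$ with $\sigma(u\circ\theta)=0$ for all morphisms $\theta$ defined on $\db{k+1}$. Equivalently, they are the polynomials $u(v)=\sum_{w\leq v,\,|w|\leq k}a_w$ with $a_w\in A$. A $0$-step nilspace is a point. The next two theorems are due to Antol\'in Camarena and Szegedy \cite{CamSzeg}.

\begin{theorem}[{\cite[Proposition 2.1.9]{Notes2}}]\label{thm:bundle}
Let $k\geq1$. A compact cubespace $Y$ is a $k$-step nilspace if and only if some compact abelian group $A$ acts freely and continuously on $Y$ in such a way that the following holds. The quotient $Y'=Y/A$ is a $(k-1)$-step compact nilspace, the orbit map $p:Y\to Y'$ sends each $\cu^n(Y)$ onto $\cu^n(Y')$, and the cubes above a given cube of $Y'$ form a coset of $\cu^n(\mc{D}_k(A))$.
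\end{theorem}

\begin{theorem}[{\cite[Theorem 2.7.3]{Notes2}}]\label{thm:invlim}
Every $k$-step compact nilspace is an inverse limit of $k$-step \textsc{cfr} nilspaces.
\end{theorem}

\noindent We call $Y'$ the \emph{base} of $Y$, and $A$ its \emph{top structure group}. The Haar measure on $\cu^n(Y)$ is defined recursively, as the unique $\cu^n(\mc{D}_k(A))$-invariant lift of the Haar measure on $\cu^n(Y')$. Continuous fibrations are surjective on structure groups, so they preserve these measures (see \cite[Corollary 2.2.7]{Notes2}). Each vertex of a $(k+1)$-cube on $Y$ is a continuous function of the other vertices, by unique corner completion and compactness.

If $q:\db{k+1}\to Y$ is such that $p\circ q$ is a cube, we define the \emph{defect} of $q$ by $\partial(q)=\sigma(q-q')\in A$, where $q'$ is any cube with $p\circ q'=p\circ q$. The defect is continuous, and it vanishes exactly on cubes.

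We write an $n$-cube as $\langle c_0,c_1\rangle$, where $c_j$ is its restriction to the face $v_n=j$. A \emph{downset} is a set $S\subset\db{n}$ such that $w\leq v\in S$ implies $w\in S$. The next two lemmas are standard (see \cite[\S 2.2]{Notes2}); proofs are included in Appendix \ref{app:haar}.

\begin{lemma}\label{lem:cubes}
Let $c$ be a random $n$-cube on a compact nilspace $X$.
\begin{enumerate}
\item The law of $c$ has full support. If $\theta$ is an injective morphism then $c\circ\theta$ is a random cube. Any two distinct vertices of $c$ are independent.
\item Let $S,T$ be downsets. The conditional law of $c$ given $c|_S$ has a version that is weakly continuous in $c|_S$. The restrictions $c|_S$ and $c|_T$ are conditionally independent given $c|_{S\cap T}$.
\item The relation ``$\langle c_0,c_1\rangle$ is a cube'' is an equivalence relation on $\cu^{n-1}(X)$. For $c=\langle c_0,c_1\rangle$, the law of $c_1$ given $c_0$ depends only on the class of $c_0$. Thus $c_0,c_1$ are independent and identically distributed given their common class. Moreover $c_1(0)$ is independent of $c_0$.
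\end{enumerate}
\end{lemma}

\noindent We always use the continuous versions from (ii). We write $\mu_x$ for the law of $c$ given $c(0)=x$.

Identify $0,1,2$ with the vertices $00,10,01$ of $\db{2}$, so that $\{0,1,2\}^n$ becomes a downset in $\db{2n}$. The restriction $t$ of a $2n$-cube to this downset is called a \emph{grid} (or tricube). A \emph{box} is a product of $n$ ordered pairs of distinct elements of $\{0,1,2\}$. It defines an injective morphism $\db{n}\to\db{2n}$, so the restriction of $t$ to a box is an $n$-cube. We name four kinds of restrictions:
\[
\begin{array}{ll}
t^1\ \textrm{ to }\ (0,1)^n, & \quad t_v\ \textrm{ to }\ (v_1,2)\times\cdots\times(v_n,2),\quad v\in\db{n},\\[2pt]
t^2\ \textrm{ to }\ (0,2)^n, & \quad t_{[j]}\ \textrm{ to }\ (0,2)^{j-1}\times(2,1)\times(0,1)^{n-j},\quad 1\leq j\leq n.
\end{array}
\]

\begin{lemma}\label{lem:grids}
Let $t$ be a random grid on $X$. For every $c\in\cu^n(X)$ and every $x\in X$:
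\begin{enumerate}
\item given $t^1=c$, the cube $t_v$ has law $\mu_{c(v)}$;
\item given $t(0)=x$, the cubes $t^1,t^2$ are independent with law $\mu_x$, and each $t_{[j]}$ has the Haar measure of $\cu^n(X)$ as its law.
\end{enumerate}
\end{lemma}

\begin{defn}\label{def:cocycle}
Let $A$ be a compact abelian group. We call a Borel map $\rho:\cu^n(X)\to A$ a \emph{cocycle} if for every $m$ and every $c\in\cu^m(X)$ there is $u:\db{m}\to A$ such that $\rho(c\circ\theta)=\sigma(u\circ\theta)$ for all injective morphisms $\theta:\db{n}\to\db{m}$. If this holds for every $m$ and almost every $c$, then $\rho$ is an \emph{almost-everywhere cocycle}.
\end{defn}

\noindent Taking $m=2n$, we see that $\rho$ inherits from $\sigma$ the following identities, for every grid or for almost every grid respectively:
\begin{align}
\rho(t^1)&=\sum_{v\in\db{n}}(-1)^{|v|}\rho(t_v),\label{eq:tri}\\
\rho(t^1)-\rho(t^2)&=\sum_{j=1}^n\rho(t_{[j]}).\label{eq:tel}
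\end{align}
Indeed, in terms of point masses $[0],[1],[2]$, the first identity expands the $n$-th tensor power of $[0]-[1]=([0]-[2])-([1]-[2])$, and the second telescopes $([0]-[1])^{\otimes n}-([0]-[2])^{\otimes n}$.

\subsection{Ultraproducts of coset nilspaces}
Fix a non-principal ultrafilter $\omega$ on $\mb{N}$ and \textsc{cfr} coset nilspaces $X_i=G^{(i)}/\Gamma^{(i)}$, of arbitrary steps. Let $\cu^n(\mf{X})=\prod_{i\to\omega}\cu^n(X_i)$, equipped with the Loeb measure obtained from the Haar measures. Put $\mf{X}=\cu^0(\mf{X})$, and let $\mc{L}$ be its Loeb $\sigma$-algebra. On ultraproducts, all equalities and inclusions are meant modulo null sets.

We use the following basic facts (see \cite{Ross,ES}). Up to null sets, the measurable maps into a compact metric space are exactly the ultralimits of Borel maps. Integrals of uniformly bounded functions commute with ultralimits. Consequently, a sequence of measure-preserving maps induces a measure-preserving map of the ultraproducts, and conditional expectation given this map is the ultralimit of the conditional expectations.

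The group $\cu^n(\mf{G})=\prod_{i\to\omega}\cu^n(G^{(i)}_\bullet)$ acts on $\cu^n(\mf{X})$ vertex by vertex, preserving the measure (see Appendix \ref{app:haar}). We put $\mf{G}=\cu^0(\mf{G})$. For $S\subset\db{n}$, let $\mc{A}_S$ be the $\sigma$-algebra on $\cu^n(\mf{X})$ generated by the maps $c\mapsto c(v)$, $v\in S$. It is $\cu^n(\mf{G})$-invariant, and the products $\prod_{v\in S}f_v(c(v))$ of bounded functions span a dense subspace of $L^2(\mc{A}_S)$. In general $\mc{A}_S$ is smaller than the $\sigma$-algebra of all Loeb measurable events determined by $c|_S$. Conditioning on $c|_S$ always refers to the latter.

Let $Q\subset\db{m}$ be a face of codimension $d\geq1$, let $v\in Q$, and let $H$ be a product of $1$-bounded functions of the vertices outside $Q$. By Lemma \ref{lem:cubes}(iii) we can apply the Cauchy--Schwarz inequality once in each of the $d$ coordinates that are fixed on $Q$. This gives the Gowers--Cauchy--Schwarz inequality
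\begin{equation}\label{eq:gcs}
|\mb{E}\,f(c(v))\,H(c)|\leq\|f\|_{U^d},
\end{equation}
on compact nilspaces and hence on $\mf{X}$.

\begin{lemma}\label{lem:avg}
Let $Q\subset\db{n}$ be a face or the empty set, and let $H\in L^\infty(\cu^n(\mf{X}))$. Then $\mb{E}(H\mid c|_Q)$ lies in the closed linear span of the functions $H\circ g$, $g\in\cu^n(\mf{G})$. In particular, the action of $\cu^n(\mf{G})$ is ergodic, and if $H$ is $\mc{A}_S$-measurable then so is $\mb{E}(H\mid c|_Q)$.
\end{lemma}

\begin{proof}
Consider first a single coset nilspace $G/\Gamma$, and let $L$ be the group of those $g\in\cu^n(G_\bullet)$ that are trivial on $Q$. Suppose that cubes $g\Gamma$ and $g'\Gamma$ agree on $Q$. Let $\gamma$ be the composition of $g^{-1}g'$ with the coordinate retraction $\db{n}\to Q$ (or $\gamma=1$ if $Q=\emptyset$). Then $\gamma$ is a $\Gamma$-valued element of $\cu^n(G_\bullet)$, and $g'\gamma^{-1}g^{-1}\in L$ takes $g\Gamma$ to $g'\Gamma$. So $L$ acts transitively, hence ergodically, on each fibre of $c\mapsto c|_Q$. Therefore $\mb{E}(\cdot\mid c|_Q)$ is the projection onto the $L$-invariant functions. By the mean ergodic theorem, such a projection of a vector lies in the closed convex hull of its orbit, whence
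\[
|\langle\mb{E}(H\mid c|_Q),H'\rangle|\leq\sup_g|\langle H\circ g,H'\rangle| .
\]
Choosing a nearly optimal $g$ for each index $i$, we obtain the same inequality on $\cu^n(\mf{X})$, for bounded $H'$ and then for all $H'\in L^2$. The first claim follows by taking $H'$ orthogonal to the span. Ergodicity is the case $Q=\emptyset$, applied to an invariant $H$ with $\mb{E}H\neq0$.
\end{proof}

\begin{defn}
For $k\geq0$, let $\mc{Z}_k$ be the $\sigma$-algebra of sets $B\in\mc{L}$ such that the event $\{c\in\cu^{k+1}(\mf{X}):c(0)\in B\}$ belongs to $\mc{A}_{\db{k+1}\setminus\{0\}}$.
\end{defn}

\noindent This $\sigma$-algebra is $\mf{G}$-invariant, and $\mc{Z}_0$ is trivial. By symmetry, any other vertex could be used in place of $0$.

\begin{lemma}\label{lem:Z}
A function $f\in L^\infty(\mf{X})$ satisfies $\|f\|_{U^{k+1}}=0$ if and only if $\mb{E}(f\mid\mc{Z}_k)=0$.
\end{lemma}

\begin{proof}
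If $\|f\|_{U^{k+1}}=0$ then $f(c(0))$ is orthogonal to $L^2(\mc{A}_{\db{k+1}\setminus\{0\}})$ by \eqref{eq:gcs}, so $f$ is orthogonal to $L^2(\mc{Z}_k)$. For the converse, define $D$ by $D(c(0))=\mb{E}\big(\prod_{v\neq0}\mc{C}^{|v|}f(c(v))\mid c(0)\big)$. Then $D$ is $\mc{Z}_k$-measurable by Lemma \ref{lem:avg}, and $\|f\|_{U^{k+1}}^{2^{k+1}}=\int fD$.
\end{proof}

\subsection{Outline}
A measurable map $\gamma$ from $\mf{X}$ to a compact nilspace $Y$ is a \emph{factor map} if, for every $n$ and a random $c\in\cu^n(\mf{X})$, the composition $\gamma\circ c$ is a random $n$-cube on $Y$. If $Y$ is $k$-step then such a map is $\mc{Z}_k$-measurable, by unique corner completion. The core of the paper is the following converse.

\begin{theorem}[Structure theorem]\label{thm:struct}
For every $k\geq0$ and every countable family of $\mc{Z}_k$-measurable functions, there is a factor map $\gamma$ from $\mf{X}$ to a $k$-step compact nilspace such that each function in the family is a Borel function of $\gamma$.
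\end{theorem}

\noindent We prove this by induction on $k$. The $\sigma$-algebra $\mc{Z}_k$ is contained in the one generated by certain circle-valued functions, called characters, whose derivatives along $(k+1)$-cubes are measurable on a $(k-1)$-step factor. These derivatives form an almost-everywhere cocycle, and the cocycle defines the $k$-step nilspace. To deduce Theorem \ref{thm:reg}, we pass to a factor of finite rank and show that the factor map is then an ultralimit of continuous morphisms.

\section{Higher-order characters from minimal projections}\label{sec:char}

\noindent Fix $k\geq1$, and write $\mc{Z}=\mc{Z}_{k-1}$ and $V=\db{k+1}$. Let $\mc{Z}^{\db{n}}$ be the $\sigma$-algebra on $\cu^n(\mf{X})$ generated by the functions $z(c(v))$ with $z\in L^\infty(\mc{Z})$ and $v\in\db{n}$. For a function $\varphi$ on $\mf{X}$ and $c\in\cu^{k+1}(\mf{X})$, put $d\varphi(c)=\prod_{v\in V}\mc{C}^{|v|}\varphi(c(v))$.

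\begin{defn}
A \emph{character of degree $k$} is a measurable function $\chi:\mf{X}\to\mb{C}$ with $|\chi|=1$, such that $(\chi\circ g)\ov{\chi}$ is $\mc{Z}$-measurable for every $g\in\mf{G}$, and $d\chi$ is $\mc{Z}^V$-measurable.
\end{defn}

\noindent The characters form a group under multiplication. It contains the group $\mc{U}$ of $\mc{Z}$-measurable functions of modulus $1$. In this section we prove the following.

\begin{proposition}\label{prop:char}
The $\sigma$-algebra generated by the characters of degree $k$ contains $\mc{Z}_k$.
\end{proposition}

\noindent Let $e=(0,\dots,0,1)\in V$. For a random cube $c=\langle c_0,c_1\rangle\in\cu^{k+1}(\mf{X})$, put $x_0=c_0(0)=c(0)$ and $x_1=c_1(0)=c(e)$. Let $\mc{W}$ be the set of bounded $\mc{L}\otimes\mc{L}$-measurable kernels $K$ such that
\[
K(x_0,x_1)\ \textrm{ is measurable with respect to }\ \mc{A}_{V\setminus\{0,e\}}.
\]
We identify $K$ with the Hilbert--Schmidt operator $Kf(x)=\int K(x,y)f(y)\ud y$ on $L^2(\mf{X})$. As a guide, when $k=1$ and $\mf{X}$ is an abelian group, the elements of $\mc{W}$ are convolution operators.

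\begin{lemma}\label{lem:W}
The set $\mc{W}$ has the following properties.
\begin{enumerate}
\item It is a linear space, closed under pointwise products, complex conjugation, adjoints, and the maps $K(x,y)\mapsto K(gx,y)$ for $g\in\mf{G}$.
\item If $K\in\mc{W}$ then $x\mapsto\int K(x,y)\ud y$ is $\mc{Z}$-measurable.
\item It is closed under composition of operators.
\item If $H$ is a product of bounded functions of the vertices in $V\setminus\{0,e\}$, then there is $K_H\in\mc{W}$ with $\langle K_Hf,f'\rangle=\mb{E}\,f(x_0)\ov{f'(x_1)}H$ for all $f,f'\in L^2(\mf{X})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For adjoints, use the reflection exchanging $c_0$ and $c_1$. For the last claim, use the element of $\cu^{k+1}(\mf{G})$ that acts by $g$ on $c_0$ and trivially on $c_1$. The rest is clear.

(ii) Call a function on $\cu^k(\mf{X})$ \emph{rootless} if it is $\mc{A}_{\db{k}\setminus\{0\}}$-measurable. For a bounded function $F=\lim_\omega F_i$ on $\cu^k(\mf{X})$, let $F^\natural$ be the ultralimit of the averages of $F_i$ over the classes in Lemma \ref{lem:cubes}(iii). Then
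\[
\mb{E}(F(c_1)\mid c_0)=F^\natural(c_0)=F^\natural(c_1).
\]
Lemma \ref{lem:avg} therefore shows that if $F$ is rootless then so is $F^\natural$. Now $K(x_0,x_1)$ is an $L^2$-limit of sums of products $F_0(c_0)F_1(c_1)$ with rootless factors. Hence $\mb{E}(K(x_0,x_1)\mid c_0)$ is a rootless function of $c_0$. It equals $\int K(x_0,y)\ud y$, because $x_1$ is independent of $c_0$.

(iii) On each $X_i$, sample a third cube $c_2$ independently from the class of $c_0,c_1$, and pass to the ultraproduct. Put $x_2=c_2(0)$. Each pair $\langle c_j,c_l\rangle$ with $j\neq l$ is a random cube, and $x_1$ is independent of $(c_0,c_2)$. For $K,K'\in\mc{W}$, the kernel of $KK'$ thus satisfies
\[
(KK')(x_0,x_2)=\mb{E}\big(K(x_0,x_1)K'(x_1,x_2)\mid c_0,c_2\big).
\]
The integrand is an $L^2$-limit of sums of products $F_0(c_0)F_1(c_1)F_2(c_2)$ with rootless factors. The conditional expectation of such a product is $F_0(c_0)F_1^\natural(c_0)F_2(c_2)$, which again has rootless factors. So $KK'\in\mc{W}$.

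(iv) We may assume that $H=F_0(c_0)F_1(c_1)$ with $|F_0|,|F_1|\leq1$. Define a Loeb measurable kernel by $K_H(x_1,x_0)=\mb{E}(H\mid c|_{\{0,e\}})$. This function of $c$ is $\mc{A}_{V\setminus\{0,e\}}$-measurable by Lemma \ref{lem:avg}, so we only need to show that $K_H$ is $\mc{L}\otimes\mc{L}$-measurable.

Write $R=K_H-\mb{E}(K_H\mid\mc{L}\otimes\mc{L})$ as $\lim_\omega R_i$, with the $R_i$ uniformly bounded. Let $\tau_i$ be the supremum of $|\iint\ov{R_i(x,y)}a(x)a'(y)\ud x\ud y|$ over $1$-bounded Borel functions $a,a'$ on $X_i$. Since $R$ is orthogonal to all products $a(x)a'(y)$ on $\mf{X}\times\mf{X}$, we have $\lim_\omega\tau_i=0$. On $X_i$, given their common class, the cubes $c_0,c_1$ are independent and each of $x_0,x_1$ is Haar distributed. Conditioning on the class therefore gives $|\mb{E}\,\ov{R_i(x_1,x_0)}F_{0,i}(c_0)F_{1,i}(c_1)|\leq\tau_i$, where $F_j=\lim_\omega F_{j,i}$ and $|F_{j,i}|\leq1$. Hence $\|R\|_{L^2}^2=\mb{E}\,\ov{R(x_1,x_0)}H=0$.
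\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rankone}
If $f\in L^\infty(\mf{X})$ and $\|f\|_{U^{k+1}}>0$, then there is $\varphi\in L^\infty(\mf{X})$ such that the kernel $\varphi(x)\ov{\varphi(y)}$ lies in $\mc{W}$, $\langle f,\varphi\rangle\neq0$, and $\|\varphi\|_{U^{k+1}}>0$.
\end{lemma}

\begin{proof}
Let $K\in\mc{W}$ be self-adjoint. Its eigenfunctions for a non-zero eigenvalue are bounded. The projection onto them has finite rank, and is a Hilbert--Schmidt limit of polynomials in $K$ without constant term. So this projection lies in $\mc{W}$.

By Lemma \ref{lem:W}(iv) we have $\|f\|_{U^{k+1}}^{2^{k+1}}=\langle K_Hf,f\rangle$ for a suitable $H$. Thus some self-adjoint element of $\mc{W}$ does not annihilate $f$, and so there is a finite-rank orthogonal projection $P\in\mc{W}$ with $Pf\neq0$. Choose such a $P$ of least rank. Then
\begin{equation}\label{eq:schur}
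PKP\in\mb{C}P\qquad\textrm{for all }K\in\mc{W}.
\end{equation}
Indeed, otherwise this fails for a self-adjoint $K$. The eigenprojections of $PKP+\lambda P$, with $\lambda$ large, then split $P$ into smaller projections in $\mc{W}$, and one of these does not annihilate $f$.

Let $\varphi$ be a unit vector in the range of $P$; it is bounded. We have $\mb{E}\,\varphi(x_0)\ov{\varphi(x_1)}P(x_1,x_0)=1$, and $P(x_1,x_0)$ is $\mc{A}_{V\setminus\{0,e\}}$-measurable. So $\varphi(x_0)\ov{\varphi(x_1)}$ correlates with some product of functions of the other vertices, and $\|\varphi\|_{U^{k+1}}>0$ by \eqref{eq:gcs}.

It remains to show that $P$ has rank one. Suppose that its range contains a unit vector $\varphi'$ orthogonal to $\varphi$, and consider the form $\mb{E}\prod_{v\in V}\mc{C}^{|v|}f_v(c(v))$. Fix any bounded functions at the vertices other than $0,e$. By Lemma \ref{lem:W}(iv) and \eqref{eq:schur}, the choices $(f_0,f_e)=(\varphi,\varphi)$ and $(f_0,f_e)=(\varphi',\varphi')$ give the same value, and the choice $(f_0,f_e)=(\varphi',\varphi)$ gives $0$. By the symmetry of the cube, this also holds with $e$ replaced by $e'=(1,0,\dots,0)$.

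Now place $\varphi$ at every vertex, which gives the value $\|\varphi\|_{U^{k+1}}^{2^{k+1}}>0$. Replace $\varphi$ by $\varphi'$ at the vertices $0$ and $e$. The value does not change. But the edge $\{0,e'\}$ now carries $(\varphi',\varphi)$, so the value is $0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:dich}
Let a group act ergodically on a probability space, preserving the measure and a sub-$\sigma$-algebra $\mc{B}$. Suppose that $|\psi|=1$ and that $(\psi\circ g)\ov{\psi}$ is $\mc{B}$-measurable for every $g$ in the group. Then either $\mb{E}(\psi\mid\mc{B})=0$ or $\psi$ is $\mc{B}$-measurable.
\end{lemma}

\begin{proof}
Let $\psi'=\mb{E}(\psi\mid\mc{B})$. Each $g$ multiplies $\psi$ and $\psi'$ by the same function of modulus $1$. So $\psi\ov{\psi'}$ is invariant, and hence equal to its integral $\|\psi'\|_{L^2}^2$. If this constant is non-zero then $\psi=\|\psi'\|_{L^2}^2/\ov{\psi'}$.
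\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Let $\varphi$ be as in Lemma \ref{lem:rankone}. We claim that $\varphi=z\chi$ for some $z\in L^\infty(\mc{Z})$ and some character $\chi$. By Lemma \ref{lem:W}(i), for all $g,g'\in\mf{G}$ the kernel $\varphi(gx)\ov{\varphi(g'x)}|\varphi(y)|^2$ lies in $\mc{W}$. By Lemma \ref{lem:W}(ii), it follows that
\begin{equation}\label{eq:module}
(\varphi\circ g)\,\ov{(\varphi\circ g')}\ \textrm{ is $\mc{Z}$-measurable for all }g,g'\in\mf{G}.
\end{equation}
By ergodicity there are $g_1,g_2,\ldots\in\mf{G}$ such that the sets $\{\varphi\circ g_j\neq0\}\in\mc{Z}$ cover almost all of $\mf{X}$. Put $\chi(x)=\varphi(g_jx)/|\varphi(g_jx)|$, where $j$ is least with $\varphi(g_jx)\neq0$. By \eqref{eq:module}, the function $z=\varphi\ov{\chi}$ and all the functions $(\chi\circ g)\ov{\chi}$ are $\mc{Z}$-measurable.

Hence $d\chi$ satisfies the hypothesis of Lemma \ref{lem:dich} for the group $\cu^{k+1}(\mf{G})$ and the $\sigma$-algebra $\mc{Z}^V$. Since $\mb{E}(dz\,d\chi)=\|\varphi\|_{U^{k+1}}^{2^{k+1}}\neq0$, we have $\mb{E}(d\chi\mid\mc{Z}^V)\neq0$. So $d\chi$ is $\mc{Z}^V$-measurable, which proves the claim.

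Let $\mc{S}$ be the $\sigma$-algebra generated by the characters; it contains $\mc{Z}$. Given $h\in L^\infty(\mc{Z}_k)$, put $f=h-\mb{E}(h\mid\mc{S})$. This is orthogonal to all products $z\chi$, so $\|f\|_{U^{k+1}}=0$ by Lemma \ref{lem:rankone} and the claim. By Lemma \ref{lem:Z}, $f$ is orthogonal to $h$. It is also orthogonal to $\mb{E}(h\mid\mc{S})$, so $f=0$.
\end{proof}

\section{Compact nilspaces from almost-everywhere cocycles}\label{sec:ext}

\noindent This section does not involve ultraproducts. Its aim is the following result, whose underlying construction comes from \cite{CamSzeg,GL}.

\begin{proposition}\label{prop:ext}
Let $k\geq1$, let $Y$ be a $(k-1)$-step compact nilspace, and let $\rho:\cu^{k+1}(Y)\to A$ be an almost-everywhere cocycle. Then there are a $k$-step compact nilspace $N$ with base $Y$ and top structure group $A$, a conull Borel set $Y_0\subset Y$, and a Borel section $s:Y_0\to N$, such that $\partial(s\circ c)=\rho(c)$ for almost every $c\in\cu^{k+1}(Y)$.
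\end{proposition}

\noindent Put $n=k+1$. Let $Y_0$ be the set of $y\in Y$ such that \eqref{eq:tel} holds almost surely given $t(0)=y$. For $y\in Y_0$, let $s(y)$ be the law of $(c,\rho(c))$ when $c$ has law $\mu_y$. This defines a Borel map from $Y_0$ to the compact space of probability measures on $\cu^n(Y)\times A$. The group $A$ acts on that space by translating the second coordinate. We define
\[
N=\ov{\{s(y)+a:\ y\in Y_0,\ a\in A\}}.
\]
Since $\mu_y$ is continuous in $y$, each $\nu\in N$ has first marginal $\mu_y$ for a unique $y=p(\nu)$. The map $p:N\to Y$ is continuous, and it is surjective because $Y_0$ is dense.

\begin{lemma}\label{lem:graph}
Each $\nu\in N$ is the law of $(c,r_\nu(c))$, where $c$ has law $\mu_{p(\nu)}$, for some Borel function $r_\nu$. The action of $A$ on $N$ is free, and its orbits are the fibres of $p$.
\end{lemma}

\begin{proof}
Let $(c,z)$ and $(c',z')$ be independent samples from $\nu$. Then sample a grid $t$ from the conditional law of a random grid given $t^1=c$ and $t^2=c'$. By Lemma \ref{lem:grids}(ii), $t$ is a random grid conditioned on $t(0)=p(\nu)$, and each $t_{[j]}$ is Haar distributed, whatever $\nu$ is. For $\xi\in\widehat{A}$ put
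\[
\Phi_\xi(\nu)=\mb{E}\,\xi(z-z')\prod_{j=1}^n\ov{\xi(\rho(t_{[j]}))}.
\]
Replace $\xi\circ\rho$ by a continuous $1$-bounded function within $\epsilon$ of it in $L^1(\cu^n(Y))$. This changes $\Phi_\xi$ by at most $n\epsilon$ at every $\nu$, and makes it continuous, by Lemma \ref{lem:cubes}(ii). So $\Phi_\xi$ is continuous. It equals $1$ at every point $s(y)+a$, and hence on all of $N$. Thus for every $\nu\in N$ we have almost surely
\[
z-z'=\sum_{j=1}^n\rho(t_{[j]}).
\]
Given $(c,c')$, the variables $z$, $z'$, $t$ are independent. So $z$, $z'$ and the right-hand side are all almost surely constant given $(c,c')$. Hence $z=r_\nu(c)$ for some $r_\nu$, and $r_\nu(c)-r_\nu(c')$ is a function of $(c,c')$ that depends on $\nu$ only through $p(\nu)$. Therefore $p(\nu)$ determines $r_\nu$ up to an additive constant.
\end{proof}

\noindent Let $M_m$ be the compact set of maps $q:\db{m}\to N$ with $p\circ q\in\cu^m(Y)$. The projection $M_m\to\cu^m(Y)$ is the orbit map of $A^{\db{m}}$, so it is open. As Haar measure has full support, we obtain the following fact.
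\begin{equation}\label{eq:dense}
\textrm{The maps $s\circ c+u$, with $c$ in any conull set and $u\in A^{\db{m}}$, are dense in $M_m$.}
\end{equation}

\begin{lemma}\label{lem:defect}
There is a continuous map $\partial:M_n\to A$ such that $\partial(q+u)=\partial(q)+\sigma(u)$ for all $q\in M_n$ and $u\in A^{\db{n}}$, and $\partial(s\circ c)=\rho(c)$ for almost every $c$.
\end{lemma}

\begin{proof}
For $q\in M_n$, let $t$ be a random grid conditioned on $t^1=p\circ q$. By Lemma \ref{lem:grids}(i), the random variable $R_q=\sum_v(-1)^{|v|}r_{q(v)}(t_v)$ is well defined.

We claim that $q\mapsto\mb{E}\,\xi(R_q)$ is continuous for each $\xi\in\widehat{A}$. Given $q_0$ and $\epsilon>0$, choose continuous $1$-bounded functions $h_v$ on $\cu^n(Y)$ such that $\int|\xi(z)-h_v(c)|\ud\nu(c,z)<\epsilon$ for $\nu=q_0(v)$; this is possible by Lemma \ref{lem:graph}. By weak continuity, the same inequality holds for $\nu=q(v)$ whenever $q$ is near $q_0$. For such $q$, the value $\mb{E}\,\xi(R_q)$ is within $2^n\epsilon$ of $\mb{E}\prod_v\mc{C}^{|v|}h_v(t_v)$, which is continuous in $q$. This proves the claim.

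By \eqref{eq:tri}, for almost every $c$ and all $u$ we have $R_{s\circ c+u}=\rho(c)+\sigma(u)$ almost surely. By \eqref{eq:dense} and the claim, $|\mb{E}\,\xi(R_q)|=1$ for all $q$ and $\xi$. So $R_q$ is almost surely equal to a constant $\partial(q)$, and this has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Declare $q\in M_m$ to be a cube if $\partial(q\circ\theta)=0$ for all morphisms $\theta:\db{n}\to\db{m}$. This makes $N$ a compact cubespace. If a cube of $Y$ lifts to a cube of $N$, then its lifts form a coset of $\cu^m(\mc{D}_k(A))$. By Theorem \ref{thm:bundle}, it suffices to prove that lifts exist; the map $\partial$ is then the defect of $N$.

Consider the set of $q\in M_m$ for which some $u\in A^{\db{m}}$ satisfies
\begin{equation}\label{eq:local}
\partial(q\circ\theta)=\sigma(u\circ\theta)\qquad\textrm{for all injective morphisms }\theta:\db{n}\to\db{m}.
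\end{equation}
This set is closed. By Definition \ref{def:cocycle} and Lemma \ref{lem:defect} it contains a set of the form \eqref{eq:dense}, so it is all of $M_m$. In particular, $\partial$ satisfies \eqref{eq:tri} on grids obtained by restricting elements of $M_{2n}$.

Suppose that $q\in M_n$ does not depend on its $j$-th coordinate. Extend $q$ to a grid $t$ with $t^1=q$, by treating the symbol $2$ like $0$ in every coordinate. Then $t_v$ does not depend on $v_j$, so \eqref{eq:tri} gives $\partial(q)=0$. A non-injective morphism ignores some coordinate, so both sides of \eqref{eq:local} vanish for such $\theta$. Thus \eqref{eq:local} holds for all morphisms $\theta$, and $q-u$ is a cube above $p\circ q$.
\end{proof}

\section{Proof of the structure theorem}\label{sec:struct}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
For $k=0$ we take the one-point nilspace. Let $k\geq1$, and keep the notation of Section \ref{sec:char}.

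\smallskip
\noindent\emph{Step 1: the nilspace.} By Proposition \ref{prop:char}, the given functions are measurable with respect to countably many characters. Consider the group generated by these characters and $\mc{U}$. Since $\mc{U}$ is divisible, this group is a direct product $\mc{U}\times\Lambda$, where $\Lambda$ is a countable group of characters. Thus the given functions are measurable with respect to $\Lambda$ and countably many elements of $\mc{U}$. Each $\chi\in\Lambda\setminus\{1\}$ lies outside $\mc{U}$, so Lemmas \ref{lem:dich} and \ref{lem:Z} give
\begin{equation}\label{eq:unif}
\|\chi\|_{U^k}=0\qquad\textrm{for all }\chi\in\Lambda\setminus\{1\}.
\end{equation}
Let $A$ be the compact dual group of $\Lambda$. After choosing representatives and discarding a null set, we define $a:\mf{X}\to A$ by $a(x)(\chi)=\chi(x)$.

Each $d\chi$ is measurable with respect to countably many $\mc{Z}$-measurable functions of the vertices. By induction, there is a factor map $\pi$ from $\mf{X}$ to a $(k-1)$-step compact nilspace $Y$ that makes all these functions (for all $\chi\in\Lambda$), and the elements of $\mc{U}$ used above, measurable. Hence there is a Borel map $\rho:\cu^{k+1}(Y)\to A$ with
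\[
\sigma(a\circ c)=\rho(\pi\circ c)\qquad\textrm{for almost every }c\in\cu^{k+1}(\mf{X}).
\]
Since $\pi$ is a factor map, $\rho$ is an almost-everywhere cocycle: for a random $m$-cube $\pi\circ c$ we can take $u=a\circ c$ in Definition \ref{def:cocycle}.

Let $N$ and $s$ be given by Proposition \ref{prop:ext}, and define $\gamma:\mf{X}\to N$ almost everywhere by
\[
\gamma(x)=s(\pi(x))-a(x).
\]
Both $\pi$ and $a$ are Borel functions of $\gamma$, and so are the given functions. For almost every $(k+1)$-cube $c$ we have $\partial(\gamma\circ c)=\rho(\pi\circ c)-\sigma(a\circ c)=0$. Applying this to $c\circ\theta$ for injective $\theta$, we see that $\gamma\circ c$ is a cube for almost every $c\in\cu^m(\mf{X})$, for every $m$.

\smallskip
\noindent\emph{Step 2: equidistribution.} We show that $\gamma\circ c$ is Haar distributed. Passing to faces, we may assume that $m>k$. As $\pi\circ c$ is Haar distributed, it suffices to show that the law of $(\pi\circ c,a\circ c)$ is invariant under adding elements of $\cu^m(\mc{D}_k(A))$ to $a\circ c$. This group is generated by the maps that are constant on a face $Q$ of codimension $k$ and zero elsewhere. By Fourier expansion on $A^{\db{m}}$, it therefore suffices to prove that
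\begin{equation}\label{eq:vanish}
\mb{E}\,F(\pi\circ c)\prod_{v\in\db{m}}\chi_v(c(v))=0
\end{equation}
whenever $F$ is a bounded Borel function, $\chi_v\in\Lambda$, and $\chi:=\prod_{v\in Q}\chi_v\neq1$.

Let $\mc{B}=\mc{A}_{\db{m}\setminus Q}$. Through each $v\in Q$ passes a $k$-dimensional face that meets $Q$ only in $v$. By the definition of $\mc{Z}=\mc{Z}_{k-1}$, it follows that $\mc{Z}^{\db{m}}\subset\mc{B}$. In particular $F(\pi\circ c)$ is $\mc{B}$-measurable.

Similarly, each edge $\{v,w\}\subset Q$ lies in a $(k+1)$-dimensional face that meets $Q$ only in that edge. For any character $\psi$, the function $d\psi$ evaluated on this face is $\mc{Z}^{\db{m}}$-measurable. Hence $\psi(c(v))\ov{\psi(c(w))}$ is $\mc{B}$-measurable. Following paths in $Q$, we get the same for all $v,w\in Q$.

Fix $v_0\in Q$. The integrand in \eqref{eq:vanish} is thus $\chi(c(v_0))$ times a bounded $\mc{B}$-measurable function. Its expectation vanishes by \eqref{eq:gcs} and \eqref{eq:unif}.
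\end{proof}

\section{Lifting factor maps of finite rank to continuous morphisms}\label{sec:stab}

\noindent The following result takes us back from $\mf{X}$ to the nilspaces $X_i$. It plays the role of the stability theorem \cite[Theorem 4.2]{CS}.

\begin{proposition}\label{prop:lift}
Let $Y$ be a $k$-step \textsc{cfr} nilspace, and let $\gamma:\mf{X}\to Y$ be a factor map. Then $\gamma=\lim_\omega\phi_i$ almost everywhere, for some continuous morphisms $\phi_i:X_i\to Y$.
\end{proposition}

\noindent We need two lemmas. For an element $a$ of a compact abelian Lie group, let $|a|$ be its distance from $0$ in a fixed invariant metric that is Euclidean near $0$.

\begin{lemma}\label{lem:small}
Let $A$ be a compact abelian Lie group, let $n\geq1$, and let $\eta>0$ be sufficiently small in terms of $A$ and $n$. Let $X$ be a compact nilspace, and let $\rho:\cu^n(X)\to A$ be a cocycle with $\mb{P}(|\rho(c)|>\eta)\leq\eta$. Then there is a Borel map $b:X\to A$ such that $\rho(c)=\sigma(b\circ c)$ for every cube $c$, and $|b|=O_n(\eta)$ outside a set of measure at most $2\eta$.
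\end{lemma}

\begin{proof}
Let $x\in X$, and let $c,c'$ be independent with law $\mu_x$. By \eqref{eq:tel} and Lemma \ref{lem:grids}(ii), we have $\mb{P}(|\rho(c)-\rho(c')|>n\eta)\leq n\eta$. So in a fixed finite $\eta$-net of $A$ there is a point $b_0(x)$ with
\[
\mu_x\{c:|\rho(c)-b_0(x)|>(n+1)\eta\}\leq n\eta .
\]
Taking the first such point makes $b_0$ Borel. Outside a set of measure at most $2\eta$ we have $\mu_x\{|\rho|>\eta\}<1/2$, and then $|b_0(x)|\leq(n+2)\eta$.

Let $c$ be any cube. Since $2^nn\eta<1$, Lemma \ref{lem:grids}(i) provides a grid $t$ with $t^1=c$ and $|\rho(t_v)-b_0(c(v))|\leq(n+1)\eta$ for all $v$. By \eqref{eq:tri}, the cocycle $\rho_1(c)=\rho(c)-\sigma(b_0\circ c)$ satisfies $|\rho_1(c)|\leq2^n(n+1)\eta$ for every $c$.

For small $\eta$ we can therefore regard $\rho_1$ as taking values in the Lie algebra of $A$, and \eqref{eq:tri} remains valid there. Put $b_1(x)=\int\rho_1\ud\mu_x$. Averaging \eqref{eq:tri} over the grids with $t^1=c$ gives $\rho_1(c)=\sigma(b_1\circ c)$. We take $b=b_0+\exp b_1$.
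\end{proof}

\noindent The second lemma is \cite[Theorem 2.4.6]{Notes2}. We include the short proof.

\begin{lemma}\label{lem:cont}
A Borel morphism $\phi$ from a compact nilspace $X$ to a $k$-step compact nilspace $Y$ is continuous.
\end{lemma}

\begin{proof}
Let $h:Y\to\mb{C}$ be continuous. By the Stone--Weierstrass theorem, the function $q\mapsto h(q(0))$ on $\cu^{k+1}(Y)$ is a uniform limit of sums of products $\prod_{v\neq0}h_v(q(v))$ with $h_v$ continuous. So $h\circ\phi$ is a uniform limit of sums of functions $x\mapsto\int\prod_{v\neq0}h_v(\phi(c(v)))\ud\mu_x(c)$. Under every $\mu_x$, each vertex $c(v)$ with $v\neq0$ is Haar distributed. Approximating $h_v\circ\phi$ in $L^1$ by continuous functions thus shows that these integrals are continuous in $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
We use induction on $k$, the case $k=0$ being trivial. Let $p:Y\to Y'$ and $A$ be as in Theorem \ref{thm:bundle}. By induction, $p\circ\gamma=\lim_\omega\psi_i$ for continuous morphisms $\psi_i:X_i\to Y'$. Also $\gamma=\lim_\omega\gamma_i$ for some Borel maps $\gamma_i:X_i\to Y$.

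We may assume that $p\circ\gamma_i=\psi_i$. Indeed, give $Y$ an $A$-invariant metric and $Y'$ the quotient metric. Move $\gamma_i(x)$ into the fibre above $\psi_i(x)$, by a distance exceeding the distance from $p(\gamma_i(x))$ to $\psi_i(x)$ by at most $1/i$. This can be done in a Borel way, using a Borel section of $p$ and a countable dense subset of $A$. It changes the ultralimit only on a null set.

Define $\rho_i:\cu^{k+1}(X_i)\to A$ by $\rho_i(c)=\partial(\gamma_i\circ c)$. This is a cocycle: given an $m$-cube $c$, lift $\psi_i\circ c$ to a cube $q$ on $Y$ and take $u=\gamma_i\circ c-q$. Since $\partial$ is continuous, we have $\lim_\omega\rho_i(c)=\partial(\gamma\circ c)=0$ for almost every $c$. Hence $\lim_\omega\mb{E}|\rho_i|=0$. By Lemma \ref{lem:small}, for all $i$ in some set of $\omega$ we have $\rho_i(c)=\sigma(b_i\circ c)$ for all $c$, where $\lim_\omega b_i=0$ almost everywhere.

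For these $i$ put $\phi_i=\gamma_i-b_i$, and for the other $i$ let $\phi_i$ be constant. Then $\lim_\omega\phi_i=\gamma$ almost everywhere. With $c$ and $q$ as above, $\sigma((\phi_i\circ c-q)\circ\theta)=0$ for all morphisms $\theta:\db{k+1}\to\db{m}$, so $\phi_i\circ c$ is a cube. Thus $\phi_i$ is a Borel morphism, and it is continuous by Lemma \ref{lem:cont}.
\end{proof}

\section{Deduction of the regularity and inverse theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We first treat \textsc{cfr} coset nilspaces. Suppose that the theorem fails for them, for some $k,\mc{D},\epsilon$. Then for each $i$ there is a $1$-bounded Borel function $f_i$ on a \textsc{cfr} coset nilspace $X_i$ that has no decomposition of the required kind with $m\leq i$. Form the ultraproduct $\mf{X}$, and put $f=\lim_\omega f_i$ and $f_r=f-\mb{E}(f\mid\mc{Z}_k)$. By Lemma \ref{lem:Z} we have $\|f_r\|_{U^{k+1}}=0$.

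By Theorem \ref{thm:struct}, $\mb{E}(f\mid\mc{Z}_k)$ is a $1$-bounded Borel function of a factor map to a $k$-step compact nilspace. By Theorem \ref{thm:invlim}, we can approximate this Borel function in $L^1$ by a $1$-bounded Lipschitz function on a $k$-step \textsc{cfr} factor $Y$ of that nilspace. Composing with the limit map, we obtain a factor map $\gamma:\mf{X}\to Y$ and a $1$-bounded Lipschitz function $F$ on $Y$ such that
\[
f_s:=F\circ\gamma\quad\textrm{and}\quad f_e:=\mb{E}(f\mid\mc{Z}_k)-f_s\quad\textrm{satisfy}\quad\|f_e\|_{L^1}<\epsilon .
\]
Both $f_s$ and $f_e$ are $\mc{Z}_k$-measurable, so they are orthogonal to $f_r$. Let $m$ be an integer exceeding the index of $Y$ and the Lipschitz constant of $F$.

By Proposition \ref{prop:lift}, $\gamma=\lim_\omega\phi_i$ for continuous morphisms $\phi_i:X_i\to Y$. Put $f_{s,i}=F\circ\phi_i$. Since $|f_r|\leq\lim_\omega\diam f_i(X_i)$, we can write $f_r=\lim_\omega f_{r,i}$ with $f_{r,i}$ Borel and $|f_{r,i}|\leq\diam f_i(X_i)$. Put $f_{e,i}=f_i-f_{s,i}-f_{r,i}$. Along $\omega$, the norms $\|f_{e,i}\|_{L^1}$ tend to $\|f_e\|_{L^1}<\epsilon$, and
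\[
\|f_{r,i}\|_{U^{k+1}}\to0,\qquad\langle f_{r,i},f_{s,i}\rangle\to0,\qquad\langle f_{r,i},f_{e,i}\rangle\to0 .
\]
For each $n$, the law of $\phi_i\circ c$ tends weakly to the law of $\gamma\circ c$, which is the Haar measure on $\cu^n(Y)$. The number $\mc{D}(\epsilon,m)$ does not depend on $i$. So for some $i\geq m$ the decomposition $f_i=f_{s,i}+f_{e,i}+f_{r,i}$ has all the required properties, a contradiction.

Now let $X$ be an inverse limit of \textsc{cfr} coset nilspaces. By martingale convergence, there is a limit map $\psi$ onto one of them such that $\mb{E}(f\mid\psi)=f'\circ\psi$ is within $\epsilon/2$ of $f$ in $L^1$. We can take $f'$ with values in the closed convex hull of $f(X)$. Decompose $f'=f'_s+f'_e+f'_r$ by the first part, with $\epsilon/2$ in place of $\epsilon$ and with the same bounds $\mc{D}(\epsilon,m)$. Put $f_s=f'_s\circ\psi$, $f_r=f'_r\circ\psi$ and $f_e=f'_e\circ\psi+(f-f'\circ\psi)$. This is a valid decomposition, because $\psi$ preserves the Haar measures on cube sets and $f-f'\circ\psi$ is orthogonal to $f_r$.
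\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Put $\kappa=\delta^{2^{k+1}}$. Apply Theorem \ref{thm:reg} with $\epsilon=\kappa/2^{k+4}$ and $\mc{D}(\epsilon,m)=\min(\epsilon,b(m))$. In the average defining $\|f\|_{U^{k+1}}^{2^{k+1}}$, replace $f$ by $f_s$ one vertex at a time. By \eqref{eq:gcs}, each replacement changes the average by at most $\|f_e\|_{L^1}+\|f_r\|_{U^{k+1}}\leq2\epsilon$. Since $|f_s|\leq1$ and two distinct vertices are independent, we get
\[
\|f_s\|_{L^2}^2\geq\|f_s\|_{L^1}^2\geq\|f_s\|_{U^{k+1}}^{2^{k+1}}\geq\kappa-2^{k+2}\epsilon .
\]
Hence $|\langle f,f_s\rangle|\geq\|f_s\|_{L^2}^2-2\epsilon\geq\kappa/2$. We take $h$ to be $f_s$ times a suitable constant of modulus $1$.
\end{proof}

\appendix

\section{Haar measures on cubes and grids}\label{app:haar}

\noindent We argue by induction on the step $k$ of $X$, with $p:X\to X'$ and $A$ as in Theorem \ref{thm:bundle}. We use repeatedly that, on a principal bundle with compact group, a probability measure on the base has exactly one invariant lift. Let $\mc{P}=\cu^n(\mc{D}_k(A))$. For a downset $S$, let $\mc{P}_S$ be the subgroup of polynomials in $\mc{P}$ that vanish on $S$, that is, those with $a_w=0$ for all $w\in S$.

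\begin{proof}[Proof of Lemma \ref{lem:cubes}]
(i) An invariant lift of a measure of full support has full support. An injective morphism $\theta:\db{m}\to\db{n}$ has a morphism as a left inverse, so $u\mapsto u\circ\theta$ maps $\mc{P}$ onto $\cu^m(\mc{D}_k(A))$. Thus the law of $c\circ\theta$ is invariant, and by induction it is the Haar measure. Since $\cu^1(\mc{D}_k(A))=A^2$, the Haar measure on $\cu^1(X)$ is the product measure. Any two distinct vertices form the image of an injective morphism from $\db{1}$.

(ii) Let $s$ be the restriction of a cube to $S$. If another such restriction has the same projection to $X'$, then the two differ by the restriction of an element of $\mc{P}$, as we see by computing the coefficients $a_w$ on the face below each $w\in S$. Hence the cubes extending $s$ form a principal $\mc{P}_S$-bundle over the cubes extending $p\circ s$. Define $\kappa_s$ recursively as the invariant lift of $\kappa_{p\circ s}$.

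If $s_j\to s$, then any weak limit point of $\kappa_{s_j}$ is concentrated on the cubes extending $s$, is $\mc{P}_S$-invariant, and by induction projects to $\kappa_{p\circ s}$. So it equals $\kappa_s$, which proves continuity. The average of $\kappa_{c|_S}$ over a random cube $c$ is a $\mc{P}$-invariant lift of the Haar measure on $\cu^n(X')$, so the $\kappa_s$ are the conditional laws.

The groups $\mc{P}_S$ and $\mc{P}_{S\cap T}$ have the same restriction to $T$. By induction and uniqueness of invariant lifts, $c|_T$ has the same law under $\kappa_s$ as under $\kappa_{s|_{S\cap T}}$. This is the conditional independence.

(iii) Transitivity is the concatenation of cubes \cite[Lemma 3.1.7]{Notes1}. Let $S$ be the face $v_n=0$. Under $\kappa_{c_0}$, the law of $c_1$ is concentrated on the class of $c_0$. It is invariant under the restriction of $\mc{P}_S$ to the opposite face, a group which acts transitively on the members of the class with a given projection. By induction, this law depends only on the class. The last claim follows from (i) and from (ii) with $T=\{0,(0,\dots,0,1)\}$.
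\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grids}]
By repeated corner completion, a map on $\{0,1,2\}^n$ is a grid if and only if its restriction to every box is a cube \cite[Lemma 3.1.5]{Notes1}. So permuting $0,1,2$ in any coordinate preserves the sets of grids on $X$, on $X'$ and on $\mc{D}_k(A)$. By induction it preserves the law of a random grid. We may therefore apply Lemma \ref{lem:cubes}(ii) with any point of $\{0,1,2\}^n$ as the origin.

The boxes of $t^1$ and $t_v$ meet only in the point $v$, which gives (i). The boxes of $t^1$ and $t^2$ meet only in $0$, which gives the first part of (ii). Let $w$ be the point with $j$-th coordinate $2$ and all other coordinates $0$. The box of $t_{[j]}$ meets the edge $\{0,w\}$ only in $w$, and $t(0)$ is independent of $t(w)$. Hence $t(0)$ is independent of $t_{[j]}$. These arguments give the statements for almost every $c$ and $x$. Continuity and full support extend them to every $c$ and $x$.
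\end{proof}

\noindent Finally, let $X=G/\Gamma$ be a $k$-step \textsc{cfr} coset nilspace, with $G_{k+1}$ trivial. Its base is $G/G_k\Gamma$, and $A$ acts as the central subgroup $G_k$ does. So the action of $\cu^n(G_\bullet)$ on $\cu^n(X)$ commutes with $\mc{P}$ and descends to the base. By induction, it preserves the Haar measure.

\section{The bound on the uniform part}\label{app:const}

\begin{proposition}
For every $k\geq 1$ and $C<2$, Theorem \ref{thm:reg} becomes false if the bound on $|f_r|$ is replaced by $|f_r|\leq C$. This is so even for $\{-1,1\}$-valued functions on cyclic groups.
\end{proposition}

\begin{proof}
We may assume that $C\geq1$. Put $\eta=(2-C)/5$, $\epsilon=\eta^2$ and $\mc{D}\equiv\eta$, and suppose that the theorem holds with some $N$. A random choice gives sets $B\subset\mb{Z}/p\mb{Z}$ with $\|1_B-\eta\|_{U^{k+1}}=o(1)$ as the prime $p$ tends to infinity. Decompose $f=1-2\cdot1_B$.

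By \eqref{eq:gcs} and the approximation in the proof of Lemma \ref{lem:cont}, we have $\langle1_B-\eta,F\circ\phi\rangle=o(1)$ for each fixed $Y$ and continuous $F$, uniformly over morphisms $\phi$. By the Arzel\`a--Ascoli theorem, this holds uniformly over $1$-bounded nilspace polynomials of degree $k$ and complexity at most $N$. Thus $\mb{E}\,1_Bf_s=\eta\,\mb{E}f_s+o(1)$.

On $B$ we have $f_s=-1-f_r-f_e$, so $\mathrm{Re}\,f_s\leq C-1+|f_e|$ there. Integrating over $B$ and dividing by $\eta$ gives
\[
\mathrm{Re}\,\mb{E}f_s\leq C-1+\eta+o(1)=1-4\eta+o(1).
\]
On the other hand $|\mb{E}f_r|\leq\|f_r\|_{U^{k+1}}\leq\eta$, so $\mathrm{Re}\,\mb{E}f_s\geq\mb{E}f-\eta^2-\eta=1-3\eta-\eta^2-o(1)$. These bounds are incompatible for large $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CamSzeg} O. Antol\'in Camarena, B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, preprint, arXiv:1009.3825.

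\bibitem{BTZ} V. Bergelson, T. Tao, T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\mb{F}_p^\infty$}, Geom. Funct. Anal. \textbf{19} (2010), 1539--1596.

\bibitem{Notes1} P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Anal. 2017, Paper No. 15.

\bibitem{Notes2} P. Candela, \emph{Notes on compact nilspaces}, Discrete Anal. 2017, Paper No. 16.

\bibitem{CGSSspec} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{Spectral algorithms in higher-order Fourier analysis}, preprint, arXiv:2501.12287.

\bibitem{CGSSJT} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds}, preprint, arXiv:2611.17567.

\bibitem{CS} P. Candela, B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, J. Reine Angew. Math. \textbf{789} (2022), 1--42. Statements are quoted from arXiv:1902.01098.

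\bibitem{CScouplings} P. Candela, B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. \textbf{287} (2023), no. 1425.

\bibitem{ES} G. Elek, B. Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{Gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{GTZ} B. Green, T. Tao, T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem{GL} Y. Gutman, Z. Lian, \emph{Strictly ergodic distal models and a new approach to the Host--Kra factors}, arXiv:1909.11349.

\bibitem{HK} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{Manners} F. Manners, \emph{Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups}, preprint, arXiv:1811.00718.

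\bibitem{Mil} L. Mili\'cevi\'c, \emph{A quasipolynomial inverse theorem for the $\mathsf{U}^k(\mb{F}_p^n)$ norm in the high characteristic}, preprint, arXiv:2609.33733.

\bibitem{Peluse} S. Peluse, \emph{Another proof of the $U^4(\mf{F}_p^n)$-inverse theorem}, preprint, arXiv:2609.15788.

\bibitem{Ross} D. A. Ross, \emph{Loeb measure and probability}, in Nonstandard analysis (Edinburgh, 1996), Kluwer, Dordrecht, 1997, 91--120.

\bibitem{SzI} B. Szegedy, \emph{Higher order Fourier analysis as an algebraic theory I}, preprint, arXiv:0903.0897.

\bibitem{SzHFA} B. Szegedy, \emph{On higher order Fourier analysis}, preprint, arXiv:1203.2260.

\bibitem{TZ} T. Tao, T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012), 121--188.

\end{thebibliography}
\end{document}
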